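\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath, amsfonts, amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rem}[theo]{Remark}

\title{Half-spaces, convolution inequalities and entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note gives a short proof of the inequality of Cordero-Erausquin and Ledoux for three directions in the plane, in its entropic and convolution forms, with all the cases of equality. After a quantile transform, it follows from the arithmetic-geometric mean inequality and the bound $\E[Z\one_A]\le \E[Z_+]$ for a Gaussian variable $Z$. The argument applies directly to measurable functions, without smoothing or approximation.
\end{abstract}

\maketitle

\section{Introduction}

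The best constant in Young's convolution inequality was determined by Beckner~\cite{Beckner} and by Brascamp and Lieb~\cite{BL}, using rearrangements and tensorization. Cordero-Erausquin and Ledoux~\cite{CL} later showed that this inequality, Shannon's inequality and Nelson's hypercontractivity all come from one statement on three directions of $\R^2$. They obtained it from the heat flow method of~\cite{CLL,BCCT}, in the entropic version of Carlen and Cordero-Erausquin~\cite{CC}. There a bound on the Fisher information is integrated along a semi-group, and the extremizers are found through a characterization of Gaussian vectors by independence.

Other short routes are known. Barthe~\cite{Barthe} assembles monotone transport maps into a change of variables of the plane. This is done for positive continuous functions. The general inequality follows by approximation, and the general equality case from Ball's lemma that a convolution of extremizers is an extremizer, together with the Fourier transform. Transport proofs at the level of entropy were given by Rioul~\cite{Rioul} for Shannon's inequality, and by Courtade~\cite{Courtade}, using the Brenier map and its regularity, for the Brascamp-Lieb inequalities. Finally, one can use stochastic calculus, as Neveu~\cite{Neveu} did for hypercontractivity and Lehec~\cite{Lehec} for the Brascamp-Lieb inequalities.

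We show here that the statement of~\cite{CL} can be read off from the computation of a single expectation. Let us first fix the notation. The measure $\mu$ on $\R$ is the Lebesgue measure or the standard Gaussian measure, and $\mu_2=\mu\otimes\mu$. If a random variable or vector $V$ has density $f$ with respect to a measure $\nu$, its entropy is $S_\nu(V)=\int f\log f\,d\nu$. As in~\cite{CL}, the entropies appearing in a statement are assumed to be well defined and finite. Functions are real-valued, and are identified when they agree almost everywhere. We write $p'=p/(p-1)$.

\begin{theo}[{\cite[Theorem 3]{CL}}]\label{main}
Let $p_1,p_2,p_3>1$ satisfy $\frac1{p_1}+\frac1{p_2}+\frac1{p_3}=2$. Define $\theta_2,\theta_3\in(0,\pi)$ by
\begin{align*}
(\cos\theta_2,\sin\theta_2)&=\Big(\sqrt{(p_1-1)(p_2-1)},\ \sqrt{p_1p_2/p_3'}\Big),\\
(\cos\theta_3,\sin\theta_3)&=\Big(-\sqrt{(p_1-1)(p_3-1)},\ \sqrt{p_1p_3/p_2'}\Big),
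\end{align*}
and put $\ell_1(x,y)=x$ and $\ell_i(x,y)=x\cos\theta_i+y\sin\theta_i$ for $i=2,3$. Then every random vector $(X,Y)\in\R^2$ satisfies
\begin{equation}\label{ent}
\sum_{i=1}^3\frac1{p_i}\,S_\mu\big(\ell_i(X,Y)\big)\le S_{\mu_2}(X,Y),
\end{equation}
and equality holds exactly when $X$ and $Y$ are independent Gaussian variables with the same variance.

In dual form, all $g\in L^{p_2}(\mu)$ and $h\in L^{p_3}(\mu)$ satisfy
\begin{equation}\label{conv}
\left\|\int g\big(\ell_2(x,y)\big)\,h\big(\ell_3(x,y)\big)\,d\mu(y)\right\|_{L^{p_1'}(d\mu(x))}\le\|g\|_{L^{p_2}(\mu)}\,\|h\|_{L^{p_3}(\mu)}.
\end{equation}
For non-zero $g$ and $h$, equality holds exactly when each of them has constant sign and
$$|g(t)|^{p_2}d\mu(t)=K_2\,e^{-\lambda(t-a_2)^2}dt,\qquad |h(t)|^{p_3}d\mu(t)=K_3\,e^{-\lambda(t-a_3)^2}dt$$
for some $K_2,K_3,\lambda>0$ and $a_2,a_3\in\R$.
\end{theo}

In~\cite{CL} the extremal $X$ and $Y$ are said to be identically distributed. This has to be understood up to translation, since the difference of the two sides of~\eqref{ent} does not change when a constant is added to $X$ or to $Y$. We have also set aside the trivial equality cases $g=0$ and $h=0$.

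The idea of the proof is as follows. Take three independent Gaussian variables $Z_i$ whose variances $1/p_i'$ add up to $1$, and let $Z$ be their sum. To three non-negative functions we attach increasing maps $Q_i$ and the event
$$A=\{Q_1(Z_1)+Q_2(Z_2)+Q_3(Z_3)>0\}.$$
Each $\E[Z_i\one_A]$ is a convolution integral, and the sum of these three integrals dominates the one we wish to bound. But no event gives $\E[Z\one_A]$ a larger value than the half-space $\{Z>0\}$. This proves the inequality. In case of equality, $A$ is that half-space, which forces the $Q_i$ to be affine.

The closest earlier argument is Barthe's~\cite{Barthe}. We take from it the monotone parametrization, which goes back to Henstock and Macbeath~\cite{HM}, and its combination with the arithmetic-geometric mean inequality. The extremal property of half-spaces, and the expression of $\E[Z_i\one_A]$ as a boundary term when $A$ is monotone, are familiar from Chow's theorem and the theory of influences (see~\cite{OD}, and~\cite{KMS} for Gaussian influences). What appears to be new is their use in place of the change of variables. The maps $Q_i$ are then never differentiated and may have jumps. This is why both the regularization and the separate treatment of non-smooth extremizers disappear.

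The half-space argument is given in \S2. In \S3 we rewrite its conclusion in terms of the forms $\ell_i$ and deduce Theorem~\ref{main}. The sharp Young constant is recorded in \S4. None of the results quoted above is used in the proofs.

\medskip

\section{Convolution and Gaussian half-spaces}

From now on $c_i=1/p_i$ and $d_i=1-c_i$, so that
$$c_1+c_2+c_3=2,\qquad d_1+d_2+d_3=1.$$
Let $\varphi_i$ be the density of the Gaussian law $N(0,d_i)$. On the plane $H=\{s\in\R^3:\ s_1+s_2+s_3=0\}$ we use the measure $ds_1ds_2=ds_1ds_3=ds_2ds_3$, and we set
$$\Lambda(\psi_1,\psi_2,\psi_3)=\int_H\psi_1(s_1)\,\psi_2(s_2)\,\psi_3(s_3)=(\psi_1*\psi_2*\psi_3)(0).$$
Since the variances add up to $1$, we have $\Lambda(\varphi_1,\varphi_2,\varphi_3)=1/\sqrt{2\pi}$.

\begin{prop}\label{key}
Let $\psi_1,\psi_2,\psi_3:\R\to\R^+$ be measurable, with $\int\psi_i^{p_i}=\int\varphi_i^{p_i}$. Then
$$\Lambda(\psi_1,\psi_2,\psi_3)\le\frac1{\sqrt{2\pi}}.$$
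Equality holds if and only if $\psi_i(s)=\sigma^{-c_i}\varphi_i\big((s-m_i)/\sigma\big)$ for $i=1,2,3$, with $\sigma>0$ and $(m_1,m_2,m_3)\in H$.
\end{prop}

\begin{proof}
Define a continuous non-decreasing map $T_i:\R\to[-\infty,+\infty]$ and its generalized inverse $Q_i:\R\to\R$ by
$$\int_{-\infty}^{T_i(s)}\varphi_i^{p_i}=\int_{-\infty}^s\psi_i^{p_i},\qquad Q_i(z)=\min\{s:\ T_i(s)\ge z\}.$$
Then $T_i(Q_i(z))=z$, and $Q_i(z)>s$ if and only if $z>T_i(s)$. Hence $Q_i$ is strictly increasing and left-continuous, and it sends the measure $\varphi_i^{p_i}dz$ to $\psi_i^{p_i}ds$.

Let $Z_1,Z_2,Z_3$ be independent with densities $\varphi_1,\varphi_2,\varphi_3$, and put $G_i=\varphi_i\circ T_i$, where $\varphi_i(\pm\infty)=0$. Since $\varphi_i=(G_i\circ Q_i)^{1-p_i}\varphi_i^{p_i}$, the variable $Q_i(Z_i)$ has density $k_i=G_i^{1-p_i}\psi_i^{p_i}$. (Where $G_i=0$ we have $\psi_i=0$ almost everywhere, and we set $k_i=0$.) Thus
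\begin{equation}\label{factor}
\psi_i=G_i^{d_i}\,k_i^{1-d_i}.
\end{equation}
Moreover, for every $s\in\R$,
\begin{equation}\label{tail}
\E\big[Z_i\one_{\{Q_i(Z_i)>s\}}\big]=\int_{T_i(s)}^{+\infty}z\,\varphi_i(z)\,dz=d_i\,G_i(s).
\end{equation}

Let $A=\{Q_1(Z_1)+Q_2(Z_2)+Q_3(Z_3)>0\}$. Conditioning on $Z_2,Z_3$ and using~\eqref{tail}, we get
$$\E[Z_1\one_A]=d_1\,\E\big[G_1\big(-Q_2(Z_2)-Q_3(Z_3)\big)\big]=d_1\,\Lambda(G_1,k_2,k_3),$$
and similarly for $Z_2$ and $Z_3$. By~\eqref{factor} and the arithmetic-geometric mean inequality,
\begin{align*}
\psi_1\psi_2\psi_3&=(G_1k_2k_3)^{d_1}(k_1G_2k_3)^{d_2}(k_1k_2G_3)^{d_3}\\
&\le d_1\,G_1k_2k_3+d_2\,k_1G_2k_3+d_3\,k_1k_2G_3,
\end{align*}
where functions with index $i$ are evaluated at $s_i$. Integrate over $H$. Since $Z=Z_1+Z_2+Z_3$ is a standard Gaussian variable, we obtain
\begin{equation}\label{chain}
\Lambda(\psi_1,\psi_2,\psi_3)\le\E[Z\one_A]\le\E[Z\one_{\{Z>0\}}]=\frac1{\sqrt{2\pi}}.
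\end{equation}

Suppose now that equality holds. Then $A=\{Z>0\}$ almost surely. In other words, for almost every $z\in\R^3$, the sum $\sum Q_i(z_i)$ is positive if and only if $\sum z_i>0$. This sum therefore takes both positive and non-positive values in every neighbourhood of a point of $H$, so it vanishes at each point of $H$ where it is continuous. As the $Q_i$ have at most countably many jumps,
$$Q_1(z_1)+Q_2(z_2)+Q_3(-z_1-z_2)=0\qquad\text{for almost every }(z_1,z_2).$$
Fix $t\in\R$ and compare this identity at $(z_1+t,z_2)$ and at $(z_1,z_2+t)$. We find
$$Q_1(z_1+t)-Q_1(z_1)=Q_2(z_2+t)-Q_2(z_2)$$
for almost every $(z_1,z_2)$, and then for every $(z_1,z_2)$ by left-continuity. The common value thus depends on $t$ only. It is additive and strictly increasing in $t$, hence equal to $\sigma t$ for some $\sigma>0$. The same argument applies to the pair $Q_1,Q_3$. So $Q_i(z)=\sigma z+m_i$ with $\sum m_i=0$, and $\psi_i$ has the stated form because $Q_i$ sends $\varphi_i^{p_i}dz$ to $\psi_i^{p_i}ds$. Conversely, such functions give equality, by the substitution $s=\sigma z+m$ in $H$ and $\sum c_i=2$.
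\end{proof}

\medskip

\section{Three directions in $\R^2$ and entropy}

It remains to change the notation. In terms of the $c_i$ and $d_i$, the forms of Theorem~\ref{main} are
$$\ell_1=x,\qquad \ell_2=\frac{\sqrt{d_1d_2}\,x+\sqrt{d_3}\,y}{\sqrt{c_1c_2}},\qquad \ell_3=\frac{-\sqrt{d_1d_3}\,x+\sqrt{d_2}\,y}{\sqrt{c_1c_3}}.$$
They have norm one, because $d_1d_2+d_3=c_1c_2$ and $d_1d_3+d_2=c_1c_3$, and any two of them are linearly independent. Set $(b_1,b_2,b_3)=(\sqrt{c_1d_1},-\sqrt{c_2d_2},\sqrt{c_3d_3})$. Expanding and using $d_2+d_3=c_1$ gives
\begin{equation}\label{frame}
\sum_{i=1}^3c_i\,\ell_i^2=x^2+y^2,\qquad\sum_{i=1}^3b_i\,\ell_i=0.
\end{equation}
The first relation is the decomposition of the identity of~\cite{CL}. By the second, $(b_1\ell_1,b_2\ell_2,b_3\ell_3)$ is a linear isomorphism from $\R^2$ onto $H$. It turns Proposition~\ref{key} into the following case of Ball's form~\cite{Ball} of the Brascamp-Lieb inequality.

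\begin{prop}\label{geom}
Let $f_1,f_2,f_3$ be probability densities on $\R$ for the Lebesgue measure, and let $F=\prod_i(f_i\circ\ell_i)^{c_i}$. Then $\int_{\R^2}F\le1$. Equality holds if and only if, for some $v\in\R^2$ and $\sigma>0$, each $f_i$ is the density of $N(\ell_i(v),\sigma^2)$. In that case $F$ is the density of $N(v,\sigma^2\,\mathrm{Id})$.
\end{prop}

\begin{proof}
For such Gaussian $f_i$, the form of $F$ follows from~\eqref{frame} and $\sum c_i=2$; in particular $\int F=1$.

Let $\varphi$ be the standard Gaussian density. Since $b_i^2=c_id_i$, there are constants $\kappa_i>0$ with $\varphi_i(b_it)=\kappa_i\,\varphi(t)^{c_i}$. Given arbitrary densities $f_i$, define $\psi_i$ by
$$\psi_i(b_it)=\kappa_i\,f_i(t)^{c_i}.$$
Then $\int\psi_i^{p_i}=|b_i|\kappa_i^{p_i}=\int\varphi_i^{p_i}$. The isomorphism above gives $\int F=\kappa\,\Lambda(\psi_1,\psi_2,\psi_3)$ with a constant $\kappa$ independent of the $f_i$, and the choice $f_i=\varphi$ shows that $\kappa=\sqrt{2\pi}$. Now apply Proposition~\ref{key}, writing $m_i=b_i\ell_i(v)$ in its equality case.
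\end{proof}

The passage to entropy below is the elementary half of the duality of~\cite{CC}.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $w$ be the Lebesgue density of $\mu$, that is, $w=1$ or $w=\varphi$. In both cases, by~\eqref{frame},
\begin{equation}\label{weight}
w(x)\,w(y)=\prod_{i=1}^3w\big(\ell_i(x,y)\big)^{c_i}.
\end{equation}

Let $\rho$ be the Lebesgue density of $V=(X,Y)$, let $f_i$ be that of $\ell_i(V)$, and form $F$ as in Proposition~\ref{geom}. By~\eqref{weight}, the terms in $\log w$ cancel in the difference of the two sides of~\eqref{ent}. Using $\log t\le t-1$, we get
$$\sum_{i=1}^3c_i\,S_\mu\big(\ell_i(V)\big)-S_{\mu_2}(V)=\E\log\frac{F(V)}{\rho(V)}\le\int_{\{\rho>0\}}F-1\le\int_{\R^2}F-1\le0.$$
Equality forces $F=\rho$ and $\int F=1$, so that $V$ has law $N(v,\sigma^2\,\mathrm{Id})$ by Proposition~\ref{geom}. Conversely, if $V$ has this law, then $\ell_i(V)$ has law $N(\ell_i(v),\sigma^2)$, so $F=\rho$ and equality holds.

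We turn to~\eqref{conv}, and call $J(x)$ the integral on its left-hand side. By~\eqref{weight}, replacing $g$, $h$, $\mu$ by $gw^{c_2}$, $hw^{c_3}$ and the Lebesgue measure replaces $J$ by $Jw^{d_1}$. This changes neither the three norms nor the conditions for equality. We may thus assume that $\mu$ is the Lebesgue measure, and that $f_2=|g|^{p_2}$ and $f_3=|h|^{p_3}$ are probability densities.

Let $J^*$ be defined as $J$, with $|g|$ and $|h|$ in place of $g$ and $h$. Proposition~\ref{geom} says that $\int f_1^{c_1}J^*\le1$ for every probability density $f_1$. The supremum of this integral over $f_1$ is $\|J^*\|_{p_1'}$. Hence $J$ is defined almost everywhere and
$$\|J\|_{p_1'}\le\|J^*\|_{p_1'}\le1,$$
which is~\eqref{conv}. The supremum is attained, at $f_1$ proportional to $(J^*)^{p_1'}$. So $\|J^*\|_{p_1'}=1$ if and only if $f_2$ and $f_3$ are Gaussian densities with the same variance. Their means are arbitrary, because $\ell_2$ and $\ell_3$ are linearly independent.

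In that case $g,h\in L^2(\R)$, so $J$ and $J^*$ are continuous, being convolutions of $L^2$ functions up to scaling; also $J^*>0$. The remaining condition for equality, $|J|=J^*$, then means that $J\equiv J^*$ or $J\equiv-J^*$. Equivalently, $g(\ell_2)h(\ell_3)$ has constant sign almost everywhere on $\R^2$. Since $(\ell_2,\ell_3)$ is a system of coordinates, this holds exactly when $g$ and $h$ each have constant sign.
\end{proof}

\medskip

\section{The sharp constant in Young's inequality}

For Young's inequality itself, \S3 can be skipped. With $C_p=\big(p^{1/p}/{p'}^{1/p'}\big)^{1/2}$, one has $\|\varphi_i\|_{p_i}=(2\pi)^{-d_i/2}/C_{p_i}$. By homogeneity, Proposition~\ref{key} therefore reads
\begin{equation}\label{young}
(\psi_1*\psi_2*\psi_3)(0)\le\prod_{i=1}^3C_{p_i}\|\psi_i\|_{p_i}.
\end{equation}
Let $p,q,r>1$ with $\frac1p+\frac1q=1+\frac1r$, and take $(p_1,p_2,p_3)=(r',p,q)$. As $C_{r'}=1/C_r$, duality gives the inequality of Beckner and Brascamp-Lieb,
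$$\|f*g\|_r\le\frac{C_p\,C_q}{C_r}\,\|f\|_p\,\|g\|_q.$$

\begin{rem}
The proof of~\eqref{chain} does not depend on the number of functions, so~\eqref{young} holds in the same way for $n$ functions whenever $\sum_{i=1}^n1/p_i'=1$. It does depend on the order of $\R$, and on the variables being tied by a single linear relation. We do not claim that it gives the general Brascamp-Lieb inequalities or the reverse Young inequality.
\end{rem}

\end{document}
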